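\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}\newcommand{\ve}{\varepsilon}\newcommand{\ol}{\overline}
\newcommand{\cY}{\mathcal Y}\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}\newcommand{\fb}{\mathfrak b}\newcommand{\ft}{\mathfrak t}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Wronskians of theta functions and Kobayashi curves in Hilbert modular surfaces}
\author{Claude}
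\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"oller showed that the Wronskian of the theta constants of order two cuts out Kobayashi curves on Hilbert modular surfaces, and asked about higher order. We determine, for all polarizations, symmetric characteristics and parities, which Wronskians of theta functions have this property. They form a finite list, and every other Wronskian has it on at most finitely many surfaces.

As an application, every Hilbert modular surface contains Kobayashi curves with second Lyapunov exponents $1/9$, $1/11$, $1/13$ and $1/19$. We also exhibit surfaces on which infinitely many exponents occur.
\end{abstract}

\tableofcontents

\section*{Introduction}

A {\em Kobayashi curve} on the Hilbert modular surface $X_D=\HH^2/\SL(\fo_D\oplus\fo_D^\vee)$, with $D$ not a square, is an algebraic curve that is totally geodesic for the Kobayashi metric. Its basic invariant is the second Lyapunov exponent $\lambda_2\in(0,1]$. Modular curves have $\lambda_2=1$. The Teichm\"uller curves in genus two (\cite{Ca}, \cite{Mc1}) give $1/3$ and, once, $1/2$. The Prym curves of \cite{Mc2} give $1/5$ and $1/7$ (\cite{Mo}). For the Gothic curves of \cite{MMW} the exponent varies and tends to $3/13$ (\cite{MT}). Further series of Teichm\"uller curves are constructed in \cite{EMMW} and \cite{La}, see also \cite{AJ}.

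Write $\e(x)=e^{2\pi ix}$. The theta functions of order $N$ on $X_D$ are
$$\theta_c(\mathbf z,\mathbf u)=\sum_{x\in c}\e\Bigl(\frac{x^2z_1+(x^\sigma)^2z_2}{2N}+xu_1+x^\sigma u_2\Bigr),\qquad c\in\fo_D^\vee/N\fo_D^\vee .$$
Using Prym covers, M\"oller \cite{Mo} proved that for $N=2$ the Wronskian of the $\theta_c(\mathbf z,0)$ with respect to $z_2$ vanishes along Kobayashi curves. He asked whether this persists for larger $N$. Taken literally, the Wronskian is zero for $N\ge3$, since $\theta_c(\mathbf z,0)=\theta_{-c}(\mathbf z,0)$. So let $G_D^{N,+}$ be the Wronskian of the distinct theta constants, and let $G_D^{N,-}$ be the Wronskian of the non-zero derivatives $\partial_{u_2}\theta_c(\mathbf z,0)$, one for each pair $\pm c$.

\begin{theorem}\label{thm:N}
The functions $G_D^{4,+}$ and $G_D^{4,-}$ are modular forms of weights $(5,95)$ and $(3,39)$. For every $D$ their divisors are reduced and are disjoint unions of Kobayashi curves, all with $\lambda_2=1/19$, respectively $\lambda_2=1/13$. The Euler characteristics of the divisors are $-\frac{95}2\chi(X_D)$ and $-\frac{39}2\chi(X_D)$.

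If $N=3$ or $N\ge5$, then for all but finitely many $D$ the vanishing locus of each of $G_D^{N,\pm}$ has a component that is not a Kobayashi curve.
\end{theorem}

This is a special case of a classification for all polarizations. Let $\Lambda$ be a lattice of rank four with an alternating form $E$ of type $(d_1,d_2)$, $d_1|d_2$, and with dual lattice $\Lambda^\vee$. A symmetric line bundle in this polarization is given by a function $q:\Lambda\to\ZZ/2$ with $q(x+y)=q(x)+q(y)+E(x,y)$. Let $n_0$ and $n_1$ be the dimensions of its spaces of even and odd sections. Fix a parity $\ve\in\{0,1\}$ with $n=n_\ve>0$ and put
$$\nu=2n-1+2\ve,\qquad (k_1,k_2)=(n/2,\,n\nu/2).$$
The moduli space of these data contains infinitely many Hilbert modular surfaces $X_P$, indexed as explained in Section~\ref{sec:back}. On each of them a basis $\theta_1,\dots,\theta_n$ of the sections of parity $\ve$ gives a modular form
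$$G_P=\det\bigl(\partial_{u_2}^{\,2i-2+\ve}\theta_j(\mathbf z,0)\bigr)_{1\le i,j\le n}$$
of weight $(k_1,k_2)$. By the heat equation it is a Wronskian in $z_2$. Let $W_P$ be its divisor. We single out three cases.
\begin{itemize}
\item[(A)] $d_2$ divides $4$ and $q$ vanishes on $4\Lambda^\vee$.
\item[(B)] $d_2=3$ and $n_1>n_0$.
\item[(C)] $(d_1,d_2)=(1,6)$, $n_1>n_0$ and $\ve=0$.
\end{itemize}

\begin{theorem}\label{thm:main}
{\rm i)} In cases {\rm (A), (B), (C)}, for every $X_P$ the vanishing locus of $G_P$ is a disjoint union of Kobayashi curves and has smooth preimage in $\HH^2$. In cases {\rm (A)} and {\rm (B)} the divisor $W_P$ is reduced, each of its components has $\lambda_2=1/\nu$, and
$$\chi(W_P)=-\frac{n\nu}4\,\chi(X_P).$$
{\rm ii)} In every other case, for all but finitely many $X_P$ some component of $W_P$ is not a Kobayashi curve.
\end{theorem}

The types $(1,1)$, $(1,2)$ and $(2,2)$ contain the Weierstra\ss\ and Prym curves of \cite{Ba}, \cite{MZ} and \cite{Mo}. The types $(2,4)$, $(3,3)$ and $(4,4)$ give the exponents in the first part of the next theorem, which we have not found in the literature. It is asked in \cite{MT} whether a fixed surface carries finitely or infinitely many exponents. The second part decides this for certain fields. It is a short deduction from \cite{MT} and \cite{EMM} and does not use Theorem~\ref{thm:main}.

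\begin{theorem}\label{thm:exp}
Every $X_D$ contains irreducible Kobayashi curves with $\lambda_2=1/9$, $1/11$, $1/13$ and $1/19$. If neither $2$ nor $3$ is inert in $K=\QQ(\sqrt D)$ and $\zeta_K(-1)$ is a $5$-adic unit, e.g.\ for $D=12,24,28,33$, then $\lambda_2$ takes infinitely many values on the irreducible Kobayashi curves in $X_D$.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses no flat surfaces. The idea of proving transversality to a foliation by showing that the cusps account for a whole intersection number is due to M\"oller and Zagier \cite{MZ}. They carried it out for the odd theta functions of type $(1,1)$ and fundamental $D$, and our walls correspond to their multiminimizers. We do the count on the Siegel threefold instead. We also view the $X_P$ as closed leaves of a lamination, which lets us pass information from one surface to another. The double component that appears in case (C) is just like the one found for the Gothic modular form in \cite{MT}.

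Section~\ref{sec:cusps} describes the Wronskian at the cusps, Section~\ref{sec:count} counts tangencies, and Section~\ref{sec:vary} contains the obstructions. Theorems~\ref{thm:N} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:exp} contains the proof of Theorem~\ref{thm:exp} and the questions we leave open.

\section{Background}\label{sec:back}

We fix $(\Lambda,E,q,\ve)$ and put $d=d_1d_2$, $\delta=n_0-n_1$ and $\Gamma=\mathrm{Aut}(\Lambda,E,q)$. We write $\Lambda=\Pi_1\oplus\Pi_2$, an orthogonal sum with $\Pi_i=\langle\alpha_i,\beta_i\rangle$ and $E(\alpha_i,\beta_i)=d_i$. The Siegel space $\HH_2$ parameterizes the complex structures on $\Lambda_\RR$ polarized by $E$, and the line bundle is the one with semicharacter $(-1)^q$, see \cite{BL}.

\paragraph{Hilbert modular surfaces.}
Let $\cP=\Sp_4(\RR)/\SL_2(\RR)^2$ be the manifold of symplectic planes $P\subset\Lambda_\RR$. The complex structures that preserve $P$ and $P^\perp$ form a bidisc $\HH_P^2\subset\HH_2$, with coordinates $z_1$ for $P$ and $z_2$ for $P^\perp$. For a real quadratic field $K$ we call $P$ a {\em $K$-plane} if it is defined over $K$ and $P^\perp=P^\sigma$. We call $P$ {\em quadratic} if it is a $K$-plane for some $K$. Then $\Lambda_\QQ$ is $K^2$ with the trace pairing, and the quotient of $\HH^2_P$ by the stabilizer of $P$ in $\Gamma$ is a Hilbert modular surface $X_P$. We do not distinguish between planes in the same $\Gamma$-orbit when counting these surfaces. For each $K$ the $K$-planes are dense in $\cP$, because $\Sp_4(\QQ)$ is dense in $\Sp_4(\RR)$.

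\paragraph{The space of directions.}
Let $\cY=\HH_2\times\PP^1$ be the space of pairs $(Z,v)$, where $v$ is a tangent direction at the origin of the abelian surface. Putting $P^\perp=\CC v$ defines a real analytic fibration $\cY\to\cP$ whose fibers are the bidiscs $\HH_P^2$. The periods of the holomorphic one-form that kills $v$ define a holomorphic submersion $\pi:\cY\to\PP^3$. Its fibers are the {\em vertical leaves} $\{(Z+wvv^T,v)\}$, that is, the curves $z_1=\text{const}$ in the bidiscs. We write $\partial$ for the derivative along them. The map $\cY\to\cP$ factors through $\pi$. The bidisc through a point with period $p$ is the preimage of one half of the real line through $p$ and $\bar p$.

\paragraph{Kobayashi curves.}
A {\em geodesic disc} in $\HH^2$ is the graph of a holomorphic map from one factor to the other. An algebraic curve is a Kobayashi curve if and only if the irreducible components of its preimage in $\HH^2$ are geodesic discs (\cite{MV}, \cite{MZ}).

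Let $\ol X$ be a smooth toroidal compactification of a Hilbert modular surface $X$ for a neat group, and let $\omega_i$ be the class of the line bundle generated by $dz_i$. Then $\omega_i^2=0$ and $\omega_1\omega_2=\chi(X)$, and $\omega_i$ has degree zero on boundary curves. The leaves of both foliations are dense in $X$, so no algebraic curve contains a leaf, and $\omega_i$ has positive degree on every curve that meets $X$.

Let $C\subset\ol X$ be a reduced curve without boundary components and with local equations $f$. The functions $\partial f/\partial z_2$ form a section of $(\mathcal O(C)\otimes\omega_2)|_C$ with finitely many zeros. Hence
\begin{equation}\label{eq:tang}
C\cdot(C+\omega_2)\ge0 .
\end{equation}
Suppose that equality holds and that $C$ avoids the nodes of the boundary. Then $C$ is smooth, and it is transversal to the vertical leaves and to the boundary. So $dz_1$ generates its logarithmic cotangent bundle. Each component $C'$ thus satisfies $C'\cdot\omega_1=-\chi(C')$ and is a Kobayashi curve, covered by a graph over $z_1$ (\cite{MV}, or the equality case of the Schwarz lemma). Its exponent is $\lambda_2(C')=(C'\cdot\omega_2)/(C'\cdot\omega_1)$. Euler characteristics are those of the open orbifolds.

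\paragraph{Theta functions.}
A {\em cusp} is a primitive Lagrangian sublattice $\Lambda_0\subset\Lambda$. For $\mu\in\Lambda$ let $\hat\mu=E(\cdot,\mu)\in\Lambda_0^*$. These functionals form a lattice $M$, and $H=\Lambda_0^*/M$ has order $d$. The set
$$S=\{x\in\Lambda_0^*\otimes\QQ:\ x(\xi)\equiv q(\xi)/2 \bmod\ZZ\ \text{ for all }\xi\in\Lambda_0\}/M$$
is a coset of $H$ and is stable under $-1$. Choose a rational Lagrangian complement to $\Lambda_0$, and let $\mu_0$ be the component of $\mu$ in $\Lambda_0\otimes\QQ$. The sections of the line bundle are the series $\sum_x\phi(x)\,\e(\frac12Z[x]+x(u))$ with
\begin{equation}\label{eq:phi}
\phi(x+\hat\mu/2)=(-1)^{q(\mu)}\,\e(x(\mu_0))\,\phi(x-\hat\mu/2)\qquad(\mu\in\Lambda).
\end{equation}
Up to a scalar there is one such series supported on each class $\gamma\in S$, and none of its coefficients vanishes. For a two-torsion class $\gamma=\hat\mu/2$ it has parity $q(\mu)$. Let $S_\ve$ be obtained from $S$ by removing the two-torsion classes of the other parity. The sections of parity $\ve$ have a basis indexed by $S_\ve/\pm=\{\gamma_1,\dots,\gamma_n\}$.

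The sum of $(-1)^q$ over the coset $\mu+\Lambda_0$ in $\Lambda/2\Lambda$ is $4(-1)^{q(\mu)}$ if $\hat\mu/2\in S$, and is zero otherwise. In particular
\begin{equation}\label{eq:gauss}
\delta=\tfrac14\textstyle\sum_{\mu\in\Lambda/2\Lambda}(-1)^{q(\mu)} .
\end{equation}

\paragraph{The Wronskian.}
On $\cY$ put $G(Z,v)=\det(\partial_v^{\,2i-2+\ve}\theta_j(Z,0))$, and let $G_P$ be its restriction to $\HH_P^2$. In the theta transformation formula the exponential factor acts on the rows by a unipotent matrix. So $G$ is a Siegel modular form of weight $\mathrm{Sym}^{k_2-k_1}\otimes\det^{k_1}$ for $\Gamma$, with a multiplier of finite order, and $G_P$ has weight $(k_1,k_2)$. Up to a constant,
\begin{equation}\label{eq:FE}
G=\sum_{x_1\in\gamma_1,\dots,x_n\in\gamma_n}V\bigl(x_1(v),\dots,x_n(v)\bigr)\prod_j\phi(x_j)\,\e\bigl(\tfrac12Z[x_j]\bigr),
\end{equation}
where $V(t_1,\dots,t_n)=\prod_jt_j^\ve\prod_{i<j}(t_j^2-t_i^2)$. If $v$ is not a rational direction, then no term of \eqref{eq:FE} is zero.

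If $\nu>1$ we define a companion $\widetilde G$ by replacing the last row with $\partial_{v_1}\partial_v^{1-\ve}\theta_j(Z,0)$, where $v_1$ is independent of $v$. Another choice of $v_1$ changes $\widetilde G$ by a non-zero factor and a multiple of $G$. The sets $\{G=\partial G=0\}$ and $\{G=\widetilde G=0\}$ are $\Gamma$-invariant, with algebraic image in $\Gamma\backslash\cY$. On $\HH_P^2$ we take $v_1\in P$ and obtain a form $\widetilde G_P$ of weight $(k_1+1,k_2+2-\nu)$.

\section{The Wronskian at the cusps}\label{sec:cusps}

We call $(\Lambda,q)$ {\em tame} if at every cusp all elements of $S$ have order $1$, $2$, $4$ or $6$.

\begin{lemma}\label{le:tame}
The pair $(\Lambda,q)$ is tame if and only if either {\rm (A)} holds, or $d_2\in\{3,6\}$ and $\delta<0$. In case {\rm (A)} we have $4S=0$, and $S_\ve$ is stable under translation by $2H$. In the other case $d_1$ is odd and all elements of $S$ have order $2$ or $6$.
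\end{lemma}

\begin{proof}
Suppose the pair is tame. For primitive $\xi_i\in\Pi_i$ the cusp $\langle\xi_1,\xi_2\rangle$ has
$S\cong\prod_i\frac1{d_i}(\ZZ+q(\xi_i)/2)/\ZZ$. Hence $d_2\in\{1,2,3,4,6\}$, and $q$ vanishes on $\Pi_i$ if $d_i\in\{4,6\}$. If $d_2|4$, this is (A).

If $3|d_2$, then $q$ vanishes on no cusp, since otherwise $S=H$ has an element of order three. So $q=1$ on all primitive vectors of one $\Pi_i$, and this forces $d_i$ to be odd. This cannot happen for both $i$, because $q$ would then vanish on the cusp $\langle\alpha_1+\alpha_2,\frac{d_2}{d_1}\beta_1-\beta_2\rangle$. Now \eqref{eq:gauss} gives $\delta<0$.

For the converse, $M$ is dual to $\Lambda^\vee\cap\QQ\Lambda_0$. So $kS=0$ whenever $k\Lambda^\vee\subset\Lambda$ and $q$ vanishes on $k\Lambda^\vee$. In case (A) this holds with $k=4$. Every element of $H$ is then represented by some $\eta\in\Lambda^\vee$, and $q(\mu+4\eta)=q(\mu)$. This gives the stability under $2H$.

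If $d_2\in\{3,6\}$ and $\delta<0$, then \eqref{eq:gauss} shows that $d_1$ is odd and that $q$ vanishes on $6\Lambda^\vee$. So $6S=0$. If $S$ had an element of odd order, it would contain the even class $0$. Since $4\nmid d$, it contains at most two two-torsion classes, and we would get $\delta\ge0$.
\end{proof}

\paragraph{Walls and wall polynomials.}
For the rest of this section the pair is tame. For a positive semidefinite form $Y$ put
$$h(Y)=\tfrac12\sum_j\min_{x\in\gamma_j}Y[x].$$
The Voronoi fan of $M$ consists of the cones $\{p_1x_1^2+p_2x_2^2+p_3(x_1-x_2)^2:p_i\ge0\}$ and their faces, for all identifications $M=\ZZ^2$. A class of order $1$, $2$, $4$ or $6$ has a representative with $|x_1|,|x_2|,|x_1-x_2|\le\frac12$. This representative minimizes all three squares at once, and up to sign it is the only one that does. Hence $h$ is linear on each cone. For $\operatorname{Im}Z$ in the interior of a maximal cone, \eqref{eq:FE} has a single leading term.

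A {\em wall} is a two-dimensional cone, say $p_3=0$. Rescale so that $M=2\ell\ZZ^2$, with $\ell=2$ in case (A) and $\ell=3$ otherwise. We write $ij$ for the pair of classes $\pm(i,j)$ and $\bar\jmath$ for $-j$. On the wall the minimal vectors of a class are its representatives in $[-\ell,\ell]^2$. The classes $\ell j$ and $j\ell$ with $0<j\le\ell$ have two of them up to sign. We denote these by $x^\pm=(\ell,\pm j)$, respectively $(j,\pm\ell)$, and say that the class {\em flips}. Every other class has one minimal vector $x$ up to sign and is called {\em fixed}.

Put $v=(a,b)$, $T=\e(2\ell Z_{12})$ and $[t]=(t^\ve,t^{\ve+2},\dots,t^{\ve+2n-2})^T$. After division by a monomial, $G$ is a power series in fractional powers $q_1,q_2$ of $\e(Z_{11}),\e(Z_{22})$. Its constant term is the {\em wall polynomial} $\Phi(T;a,b)$. This is the determinant with a column $[x(v)]$ for each fixed class and a column
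$$T^j[x^+(v)]+c\,[x^-(v)],\qquad c\ne0,$$
for each flipping class. The constants $c$ are given by \eqref{eq:phi}. In the same way $\widetilde G$ yields a polynomial $\widetilde\Phi$, say with $v_1=(1,0)$.

\begin{lemma}\label{le:sep}
In cases {\rm (A)} and {\rm (B)}, for all but finitely many $a/b$ the polynomial $\Phi$ has only simple roots $T$ and, if $\nu>1$, no root in common with $\widetilde\Phi$.
\end{lemma}

\begin{proof}
We may assume that some class flips. If $n=1$, or if the classes are $00$ and $22$, both polynomials are binomials. The claim then follows because $x^+$ and $x^-$ are linearly independent.

We next list the remaining configurations $S_\ve/\pm$, up to interchanging the coordinates and changing their signs. In case (A) the possible fixed classes are $00,10,01,11,1\bar1,20,02$. Suppose that $21$ is present. Then $(0,2)\in H$, so $10$ is present if and only if $12$ is. By stability under $2H$, moreover, $20$ is present if and only if $22$ is, and $00$ is present if and only if $02$ is. In case (B), $S$ is the translate of a group of three-torsion points by $30$ or $33$, and this two-torsion class is odd. So the table below covers everything except the two full configurations, in which $21,12,22$, respectively $31,13,33$, all flip.
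\begin{center}\small
\begin{tabular}{cllll}
&flipping&fixed classes&$(a_0,b_0)$&$(|x^+(v)|,|x^-(v)|)$\\\hline
(A)&$21$&include $02$&$(3,-2)$&$(4,8)$\\
&$21$&include $11$&$(2,-3)$&$(1,7)$\\
&$21$&only $01$&$(1,-1)$&$(1,3)$\\
&$22$&include $01$&$(3,-2)$&$(2,10)$\\
&$22$&include $20$, not $10,01$&$(1,-2)$&$(2,6)$\\
&$22$&include $1\bar1$, not $20$&$(1,-3)$&$(4,8)$\\
&$21,22$&include $20$&$(1,-4)$&$(2,6),(6,10)$\\
&$21,12$&include $10$, not $20$&$(1,-3)$&$(1,5),(5,7)$\\\hline
(B)&$32$&include $30$&$(1,-3)$&$(3,9)$\\
&$32$&$10,12,1\bar2$&$(1,-2)$&$(1,7)$\\
&$33$&only $1\bar1$&$(1,-2)$&$(3,9)$\\
&$31,33$&none&$(1,-3)$&$(0,6),(6,12)$\\
&$31,13$&$11,1\bar1$&$(1,-2)$&$(1,5),(5,7)$
\end{tabular}
\end{center}
Put $v=(a_0+s,b_0)$ and expand $\Phi$ by choosing $x^+$ or $x^-$ in each column. The order in $s$ of a term is the number of linear factors of $V$ that vanish at $s=0$. In each row of the table the constant term has order zero, all other terms have positive order, and the top term has order one. By Eisenstein's criterion $\Phi$ is irreducible over $\CC((s))$, and its roots have negative valuation.

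For the full configuration in case (A), the Newton polygon at $(1,-4)$ has vertices $(0,0),(1,0),(4,1)$. So a reducible $\Phi$ would have a linear factor over $\CC(a/b)$. But at $(1,-3)$ all roots have valuation $-\frac12$. For the full configuration in case (B), the polygon at $(1,-3)$ has vertices $(0,0),(1,0),(5,1)$, while at $(1,-2)$ all roots have valuation $-\frac13$ or $-\frac12$.

Thus $\Phi$ is always irreducible over $\CC(a/b)$, and hence separable. In every case we have also found a point at which some root has negative valuation and exactly one linear factor of the top term vanishes. Say this factor is $y(v)$, with $y=x_i\pm x_j$ or $y=x_i$. Then $y(v_1)\ne0$. After one column operation the top coefficient of $\widetilde\Phi$ at $s=0$ is a non-zero multiple of $y(v_1)$ times a non-zero Vandermonde determinant. So all roots of $\widetilde\Phi$ have valuation $\ge0$, and $\Phi$ does not divide $\widetilde\Phi$.
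\end{proof}

In case (C) let $\cR\subset\HH_2$ be the divisor of products of two elliptic curves with polarizations of degrees $1$ and $6$.

\begin{lemma}\label{le:C}
In case {\rm (C)} the form $G$ vanishes at least doubly along $\cR$. For irrational $a/b$ every multiple root of a wall polynomial is double, and the corresponding hyperplanes $Z_{12}=\mathrm{const}$ lie in $\cR$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, $q$ is odd on every unimodular plane in $\Lambda$. So over $\cR$ all sections are divisible by the odd theta function of the first factor. Both theta constants therefore vanish on $\cR$, and their Wronskian vanishes doubly.

If at most one of the two classes flips, then $\Phi$ is constant or a binomial. If both flip, then, since $|H|=6$, we may assume that they are $31$ and $32$ and that $H=\langle(0,1)\rangle$. The basis of $\Lambda_0$ adapted to the wall then extends to a basis $\alpha_i,\beta_i$ as in Section~\ref{sec:back}. Take $\langle\beta_1,\beta_2\rangle$ as the complement. The columns are $T^j[3a+jb]-[3a-jb]$ for $j=1,2$, so
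$$\Phi=3b\,(T-1)^2\bigl((2a+b)T-(2a-b)\bigr).$$
The locus $T=1$ consists of the product locus $Z_{12}=0$ and its images under the powers of $(\beta_1,\beta_2)\mapsto(\beta_1+\alpha_2,\beta_2+6\alpha_1)$.
\end{proof}

\section{Counting tangencies}\label{sec:count}

In this section we are in case (A), (B) or (C). Choose a unimodular lattice $\Lambda^\flat\supset\Lambda$, necessarily of index $d$. Put $\Gamma^\flat=\Sp(\Lambda^\flat)$, and let $\Gamma'\subset\Gamma$ be a principal congruence subgroup of $\Gamma^\flat$ of sufficiently divisible level. Let $\ol\cA$ be the toroidal compactification of $\Gamma'\backslash\HH_2$ given by the Voronoi fans of the lattices $M$. These fans are simplicial, and all their rays have rank one. The function $h$ defines a boundary $\QQ$-divisor $B$ on $\ol\cA$. We denote the Hodge class by $L$.

For a $K$-plane $P$ let $X$ be the cover of $X_P$ belonging to $\Gamma'$. Choose $\ol X$ so that the map to the Siegel threefold extends to $\iota:\ol X\to\ol\cA$, and let $W\subset\ol X$ be the closure of the divisor of $G_P$. At a cusp of $X$ we have $Z=z_1v_1v_1^T+z_2vv^T$, where $v_1$ and $v$ have conjugate slopes in $K\setminus\QQ$. So the leading coefficients of \eqref{eq:FE} do not vanish. Hence $G_P\ne0$ and
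\begin{equation}\label{eq:class}
[W]=\tfrac{k_1}2\omega_1+\tfrac{k_2}2\omega_2-\iota^*B .
\end{equation}
Moreover, $W$ avoids the nodes of the boundary. It meets only the boundary curves that belong to walls, and it cuts out the zeros of $\Phi(T;a,b)$ on them.

Every primitive $\xi\in\Lambda$ lies in a cusp. Put $m(\xi)=8h(\xi^2)=4\sum_j\min_{x\in\gamma_j}x(\xi)^2$. We will see that $m(\xi)$ depends only on a congruence class of $\xi$. Let $\langle m^2\rangle$ be the mean of $m^2$ over the primitive vectors, and put
$$\ft=\frac{k_1(k_2+1)}2-\frac{15}{16d}\langle m^2\rangle .$$

\begin{prop}\label{prop:mean}
Let $P$ be quadratic, and let $\sum$ denote summation over the planes in $\Gamma'\backslash\Gamma^\flat P$. Then $\sum\iota_*[\ol X]=cL$ for some $c>0$, and
$$\textstyle\sum W\cdot(W+\omega_2)=\ft\,\sum\chi(X),\qquad\sum\chi(X)=2cL^3 .$$
\end{prop}

\begin{proof}
The cycle $\sum\iota_*[\ol X]$ is a multiple of the closure of the preimage of a Humbert surface of non-square discriminant in $\cA_2=\Gamma^\flat\backslash\HH_2$. A multiple of this Humbert surface is the divisor of a modular form that does not vanish along the boundary divisor $\Delta_0$ of $\ol\cA_2$ (\cite{vdG}). Indeed, $\mathrm{Pic}(\ol\cA_2)_\QQ$ is generated by $L$ and $\Delta_0$. The Humbert surface misses the fibers over the one-dimensional cusp, and on these $L$ is trivial and $\Delta_0$ is negative. All boundary divisors of $\ol\cA$ have rank one, so the first claim follows. Since $\iota^*L=\frac12(\omega_1+\omega_2)$, we get $\sum\chi(X)=2cL^3$. We also get $\sum(\iota^*B)^2=cLB^2$.

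The number $LB^2$ can be computed on the divisor of a modular form that vanishes at no zero-dimensional cusp. So it does not depend on the fans. Distinct boundary divisors are disjoint there, and $\Gamma^\flat$ permutes them transitively. Hence $LB^2/L^3$ equals $L\Delta_0^2/L^3$ times the mean of $h(\xi^2)^2$ over the primitive vectors of $\Lambda^\flat$. On the stack $\ol\cA_2$ we have $L^3=1/2880$ and $L\Delta_0^2=-1/24$ (\cite{Mu}), so the first factor is $-120$.

It remains to compare the means over $\Lambda^\flat$ and $\Lambda$. Consider a congruence class of rational lines on which the generator in $\Lambda$ is $k$ times the generator in $\Lambda^\flat$. Counting generators in large balls shows that its two densities satisfy $d\rho^\flat=k^4\rho$. As $h(\xi^2)^2$ has degree four in $\xi$, the mean over $\Lambda^\flat$ is $\langle m^2\rangle/64d$. Therefore $\sum(\iota^*B)^2=-\frac{15}{16d}\langle m^2\rangle\sum\chi(X)$, and \eqref{eq:class} gives the result.
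\end{proof}

\begin{lemma}\label{le:t}
We have $\ft=0$ in cases {\rm (A)} and {\rm (B)}, and $\ft=-1/5$ in case {\rm (C)}.
\end{lemma}

\begin{proof}
Let $E(\xi,\Lambda)=e\ZZ$. Put $\kappa=1$ if $q(\xi)\equiv e\bmod2$, and $\kappa=0$ otherwise. Put $\tau=\frac14\sum(-1)^{q(\mu)}$, summed over the $\mu\in\Lambda/2\Lambda$ for which $E(\xi,\mu)/e$ is odd. As $x$ runs through $S$, the value $x(\xi)$ is equidistributed in $(\ZZ+q(\xi)/2)/e\ZZ$. On a two-torsion class it is $0$ or $e/2$. As in \eqref{eq:gauss}, $\tau$ is the number of even minus the number of odd two-torsion classes with value $e/2$. Consequently
$$m(\xi)=\frac d6(e^2-1+3\kappa)+(-1)^\ve\,\frac{e^2\tau}2 .$$
The frequencies of the triples $(e,\kappa,\tau)$ are read off from $\Lambda=\Pi_1\oplus\Pi_2$. The last two columns below give $\frac{15}{16d}\langle m^2\rangle$.
\begin{center}\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{3pt}
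\begin{tabular}{crlcc}
type&$\delta$&distribution of $(e,\kappa,\tau)$&$\ve=0$&$\ve=1$\\\hline
$(1,1)$&$1$&$\frac35(1,0,0),\ \frac25(1,1,1)$&$\frac38$&\\
$(1,1)$&$-1$&$\frac13(1,0,0),\ \frac23(1,1,-1)$&&$\frac58$\\
$(1,2)$&$2$&$\frac8{15}(1,0,0),\ \frac4{15}(1,1,2),\ \frac15(2,1,1)$&$2$&\\
$(1,2)$&$-2$&$\frac45(1,1,-2),\ \frac15(2,1,-1)$&&$3$\\
$(1,2)$&$0$&$\frac25(1,0,0),\ \frac25(1,1,0),\ \frac2{15}(2,0,0),\ \frac1{20}(2,1,-1),\ \frac1{60}(2,1,1)$&$\frac38$&$\frac58$\\
$(2,2)$&$4$&$(2,1,2)$&$15$&\\
$(2,2)$&$0$&$\frac8{15}(2,0,0),\ \frac25(2,1,0),\ \frac1{15}(2,1,-2)$&$2$&$3$\\
$(1,4)$&$2$&$\frac8{15}(1,0,0),\ \frac4{15}(1,1,2),\ \frac1{10}(2,1,0),\ \frac1{20}(2,1,2),\ \frac1{20}(4,1,1)$&$\frac{51}8$&$\frac58$\\
$(1,4)$&$-2$&$\frac45(1,1,-2),\ \frac3{20}(2,1,-2),\ \frac1{20}(4,1,-1)$&$\frac38$&$\frac{69}8$\\
$(2,4)$&$4$&$\frac45(2,1,2),\ \frac15(4,1,2)$&$51$&$3$\\
$(2,4)$&$0$&$\frac8{15}(2,0,0),\ \frac4{15}(2,1,-2),\ \frac15(4,1,0)$&$15$&$19$\\
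$(4,4)$&$4$&$(4,1,2)$&$240$&$60$\\\hline
$(1,3)$&$-1$&$\frac3{10}(1,0,0),\ \frac35(1,1,-1),\ \frac1{30}(3,0,0),\ \frac1{15}(3,1,-1)$&$\frac38$&$3$\\
$(3,3)$&$-1$&$\frac13(3,0,0),\ \frac23(3,1,-1)$&$15$&$\frac{285}8$\\\hline
$(1,6)$&$-2$&$\frac{18}{25}(1,1,-2),\ \frac9{50}(2,1,-1),\ \frac2{25}(3,1,-2),\ \frac1{50}(6,1,-1)$&$\frac{11}5$&
\end{tabular}
\end{center}
We compare with $k_1(k_2+1)/2$, where $n=(d+(-1)^\ve\delta)/2$. For $\ve=0$ and $n=1,2,3,4,6,10$ this equals $\frac38,2,\frac{51}8,15,51,240$. For $\ve=1$ and $n=1,\dots,6$ it equals $\frac58,3,\frac{69}8,19,\frac{285}8,60$.
\end{proof}

Since \eqref{eq:tang} can fail for non-reduced curves, multiple components need separate attention.

\begin{prop}\label{prop:AB}
In case {\rm (A)} or {\rm (B)}, let $K$ be a field such that for no $K$-plane the divisor $W$ has a multiple component meeting the boundary. Then for every $K$-plane $W$ is reduced, all its components meet the boundary, and $W\cdot(W+\omega_2)=0$.
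\end{prop}

\begin{proof}
Write $W=C+F$, where $F$ collects the components disjoint from the boundary, with their multiplicities. Then $C$ is reduced and
$$W\cdot(W+\omega_2)=C\cdot(C+\omega_2)+C\cdot F+F\cdot(W+\omega_2).$$
All three terms are non-negative. By \eqref{eq:class} the last one is positive unless $F=0$. The sum over $\Gamma'\backslash\Gamma^\flat P$ is zero, by Proposition~\ref{prop:mean} and Lemma~\ref{le:t}. So every term vanishes.
\end{proof}

\begin{prop}\label{prop:C}
In case {\rm (C)}, equality holds in \eqref{eq:tang} for the reduced curve underlying $W$, for every quadratic plane.
\end{prop}

\begin{proof}
Let $R\subset\ol X$ be the closure of the pullback of $\cR$. Its components are modular curves that parameterize products of elliptic curves. So they meet the boundary, and $R\cdot\omega_1=R\cdot\omega_2=R\cdot\iota^*L$. By Lemma~\ref{le:C} we have $W=2R+C+F$, where $R+C$ is reduced and $F$ is disjoint from the boundary. Then
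\begin{multline*}
W\cdot(W+\omega_2)+2R\cdot\omega_2=4R\cdot(R+\omega_2)+4R\cdot C+C\cdot(C+\omega_2)\\+(2R+C)\cdot F+F\cdot(W+\omega_2),
\end{multline*}
and all terms on the right are non-negative. It suffices to show that the left side sums to zero over $\Gamma'\backslash\Gamma^\flat P$.

We have $\sum R\cdot\omega_2=cL^2\cR$, and $L^2\cR/L^3$ is a ratio of volumes. For the product locus in $\cA_2$ this ratio is $5$, the weight of the product of the even theta constants. In our case $\Gamma=\Sp(\Lambda)$ permutes the components of $\cR$ transitively. The stabilizer is $\SL_2(\ZZ)^2$, without the interchange of the factors, which doubles the numerator. The group $\Gamma\cap\Gamma^\flat$ has index $15\cdot40$ in $\Gamma^\flat$ and $3\cdot4$ in $\Gamma$, which multiplies the denominator by $50$. So $L^2\cR/L^3=1/5$ and $\sum2R\cdot\omega_2=\frac15\sum\chi(X)$. This cancels $\ft\sum\chi(X)$.
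\end{proof}

\section{Varying the plane}\label{sec:vary}

The following lemma is used in both parts of Theorem~\ref{thm:main}.

\begin{lemma}\label{le:key}
Let $\cV\subset\cY$ be an irreducible component of the preimage of an algebraic subset of $\Gamma\backslash\cY$. Suppose that $\dim\cV\ge2$ and that $\cV$ is not a union of vertical leaves. Then $\cV\to\cP$ is a submersion at a dense set of points. In particular, for every $K$ the set $\cV$ meets $\HH_P^2$ for some $K$-plane $P$.
\end{lemma}

\begin{proof}
By hypothesis $\pi|_\cV$ is generically an immersion. This settles the case $\dim\cV=3$. Otherwise let $\Sigma\subset\PP^3$ be the image of a small generic piece of $\cV$, and let the covector $\psi(p)$ define its tangent plane at $p$. We must show that for some $p\in\Sigma$ the line through $p$ and $\bar p$ is transversal to $\Sigma$.

If not, then $\psi(p)\cdot\bar p=0$ on $\Sigma$. The function $\psi(p)\cdot\ol{p'}$ is holomorphic in $p$, antiholomorphic in $p'$, and zero on the diagonal. So it vanishes identically. Thus $\ol\Sigma$ lies in every tangent plane of $\Sigma$, and $\Sigma$ is open in a real plane. This means that there is a unique line $\RR\xi\subset\Lambda_\RR$ on which the one-forms of all points of $\cV$ vanish.

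This line is preserved by the monodromy of the family of abelian surfaces over the smooth locus of the image of $\cV$, taken at a neat level. By \cite[4.2.8]{De} a subgroup of finite index fixes $\xi$. By the theorem of the fixed part \cite[4.1.2]{De} the family has a constant isogeny factor. So the surface $\cV$ lies over a curve in $\HH_2$ and contains a whole fiber $\PP^1$. Then all holomorphic one-forms on an abelian surface vanish on $\xi$, which is absurd.
\end{proof}

\begin{lemma}\label{le:star}
Suppose that for infinitely many $X_P$ all components of $W_P$ are Kobayashi curves. Then the following holds.
\begin{itemize}
\item[$(*)$] For every $P\in\cP$, every zero of $G_P$ lies on a geodesic disc in $\HH_P^2$ along which $G_P$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
The set of $P$ with this property is $\Gamma$-invariant. It is also closed. Indeed, if $P_i\to P$ and $G_P\ne0$, then each zero of $G_P$ is a limit of zeros of $G_{P_i}$ by Hurwitz's theorem. The geodesic discs through these zeros subconverge by Montel's theorem.

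The surfaces $X_P$ correspond to distinct closed orbits of finite volume of $\SL_2(\RR)^2$ on $\Gamma\backslash\Sp_4(\RR)$. This subgroup is generated by unipotents, is maximal among connected subgroups and has finite centralizer. So any sequence of distinct such orbits equidistributes (\cite{MS}, see also \cite[Theorem~1.3]{EMV}). Our closed set is therefore dense.
\end{proof}

We now give two ways to contradict $(*)$. Both use that a geodesic disc is nearly straight on small scales.

\begin{prop}\label{prop:triangle}
If $(*)$ holds, then $(\Lambda,q)$ is tame.
\end{prop}

\begin{proof}
Suppose that $\gamma\in S$ has order $k\notin\{1,2,4,6\}$. We can write $k=i+j+l$ with positive integers less than $k/2$ that have no common divisor. Take $(1,\frac{k-1}2,\frac{k-1}2)$ for odd $k$ and $(\frac k2-1,\frac k2-2,3)$ for even $k$. The group $\mathrm{GL}_2(\ZZ)$ is transitive on points of order $k$, so $\gamma=(i/k,j/k)$ in some basis $e_1,e_2$ of $M$.

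The circumcenter of an acute triangle with angles $\varphi_1,\varphi_2,\varphi_3$ has barycentric coordinates proportional to the $\sin2\varphi_s$. These are the side lengths of a triangle with angles $\pi-2\varphi_s$. Since $i,j,l$ satisfy the strict triangle inequalities, there is a positive definite form $Y$ for which $0,e_1,e_2$ is an acute triangle with circumcenter $(i/k,j/k)$. The Voronoi cell of $Y$ is a hexagon whose vertices lie in the classes $\pm\gamma$. So $\gamma$ has three pairwise independent shortest vectors, and every class other than $\pm\gamma$ has at most two.

Fix a non-real direction $v$. As $r\to\infty$, suitable multiples of $G(Z+irY,v)$ converge locally uniformly to the subsum $f(Z)$ of \eqref{eq:FE} over shortest vectors. No term vanishes, so the Newton polygon of $f$ is the Minkowski sum of one triangle and some segments. It is not centrally symmetric. After division by a monomial, $f$ is a Laurent polynomial on a two-dimensional torus with Lie algebra $\mathrm{Sym}^2\CC^2/\CC Y$.

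Let $f(Z_*)=0$. Choose zeros $(Z_r+irY,v)$ of $G$ with $Z_r\to Z_*$, and let $g_r$ be geodesic discs centered at them as in $(*)$. After the automorphism $Z\mapsto Z/r$ the centers tend to $(iY,v)$, and the discs subconverge to a geodesic disc through that point. The $Z$-component $U$ of its tangent vector is a non-zero element of $\CC v_1v_1^T+\CC vv^T$. Here $v_1$ is orthogonal to $v$ for the Hermitian form $Y^{-1}$. We have $U\notin\CC Y$, since otherwise $v_1$ would also be orthogonal to $\bar v$.

For fixed $w\in\CC$ the points $g_r(w/r)-irY$ tend to $(Z_*+wU,v)$. So $f(Z_*+wU)=0$ for all $w$. Hence every component of $\{f=0\}$ is a translate of a subtorus, and $f$ is a product of binomials. Its Newton polygon is then centrally symmetric, a contradiction.
\end{proof}

\begin{lemma}\label{le:fold}
Suppose that $(\Lambda,q)$ is tame and that a wall polynomial has a {\em fold}, that is, a point with $\Phi=\Phi_T=0$ and $abT\,\Phi_a\Phi_{TT}\ne0$. Then $(*)$ fails.
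\end{lemma}

\begin{proof}
Normalize $b=1$, and let $g(T,a,q_1,q_2)$ be $G$ divided by its leading monomial. On $q_1=q_2=0$ we have $g=\Phi$, and $\partial$ is a non-zero multiple of $T\partial_T$. So near the fold $\{g=\partial g=0\}$ is a smooth surface $\cV$ with coordinates $q_1,q_2$. Along it $g_a$ and $\partial^2g$ are bounded away from zero. At its points in $\cY$ we can write $g=\text{unit}\cdot(w^2-\Delta\circ\pi)$, where $w$ is a coordinate on the vertical leaves and $d\Delta\ne0$.

By Lemma~\ref{le:key} there are points of $\cV$ with $\operatorname{Im}Z=rI+O(1)$ and $r$ arbitrarily large at which $\{\Delta=0\}$ is transversal to the real line. Let $w_1,w_2$ be unit disc coordinates on $\HH_P^2$ centered at such a point. The zero locus of $G_P$ is smooth there and has a vertical tangent. By $(*)$ it is a graph $w_1=\varphi(w_2)$ of a self-map of the disc with $\varphi(0)=\varphi'(0)=0$. Since $|\varphi''(0)|\le2$, we get $|g_{w_2w_2}|\le2|g_{w_1}|$.

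On the other hand, the automorphism $Z\mapsto Z/r$ shows that, in the coordinates $(Z,a)$, the vector $\partial/\partial w_1$ has length $O(r)$ and $\partial/\partial w_2$ has length comparable to $r$. So $|g_{w_1}|=O(r)$, while $|g_{w_2w_2}|$ is comparable to $r^2$. This is a contradiction.
\end{proof}

By Lemma~\ref{le:tame} exactly three tame cases lie outside (A), (B) and (C). All have $\delta=-2$. They are type $(1,6)$ with $\ve=1$, and type $(3,6)$ with either parity.

\begin{prop}\label{prop:three}
In each of these three cases some wall polynomial has a fold.
\end{prop}

\begin{proof}
The extreme coefficients of $\Phi$ vanish only in rational directions. So a simple irrational zero of the discriminant gives a fold. We use cusps and complements adapted to a splitting of $\Lambda$ into two planes, and take the signs from \eqref{eq:phi}.

{\em Type $(1,6)$, $\ve=1$.} Split $\Lambda$ into planes of degrees $2$ and $3$. The columns are $[b]$, $[3b]$, $T[3a+b]-[3a-b]$ and $T^3[3a+3b]-[3a-3b]$. With $t=3a/b$, the polynomial $\Phi$ is proportional to $c_4(t)T^4+c_3(t)T^3+c_3(-t)T+c_4(-t)$, where
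\begin{align*}
c_4&=(t+1)(t+2)^2(t+3)(t+4)^2(t+6),\\
c_3&=-2(t^2-1)(t^2-16)(t+2)(t+3)(t+6).
\end{align*}
Up to a constant and factors with rational roots, the discriminant is $(t^2-6)^2(t^2-8)$.

{\em Type $(3,6)$.} Split $\Lambda$ into planes of degrees $3$ and $6$. For both parities we have the columns $[a+jb]$ for $|j|\le2$, and $T[a+3b]+[a-3b]$. For $\ve=0$ the remaining columns are $T^j[3a+jb]-[3a-jb]$ for $j=1,2$. For $\ve=1$ they are $[3a]$ and $T^j[3a+jb]+[3a-jb]$ for $j=1,2,3$.

For $\ve=0$ put $t=2a/b$ and
$$k=\frac{4t^2-9}{t^2-16},\qquad\rho_\pm=\frac{(t\pm5)(2t\pm1)}{t\pm3},\qquad U=\frac{t+4}{2t-3}\prod_{j=1}^3\frac{t+j}{t-j}\;T .$$
Then $\Phi$ is proportional to
$$(2t-5)-16tU+6k\rho_+U^2-16tk\frac{\rho_+}{\rho_-}U^3+(2t+5)k^2\frac{\rho_+}{\rho_-}U^4 .$$
Up to a constant and factors with rational roots, its discriminant is $76t^4+95t^2+45$. This polynomial has simple non-real zeros.

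For $\ve=1$ the degree is seven, and we argue $p$-adically. Let $p>23$ be a prime. We first show that $\Phi\bmod p$ is separable in $T$. Count vanishing factors as in Lemma~\ref{le:sep}; the non-zero factors are prime to $p$. The Newton polygon at $(a,b)=(3,1)$ has vertices $(0,1),(4,0),(7,0)$, so a repeated factor must be linear. The polygon at $(2,1)$ has vertices $(0,4),(4,2),(7,1)$, so there is no linear factor.

Next, $\Phi(T;2,3)=c\,T^3f(23T)$, where $c\in\QQ^*$ involves only primes $\le23$ and
$$f(U)=2645-314755\,U-648945\,U^2+17812158\,U^3-1364129130\,U^4 .$$
For $U_0=22/1547$ and $N_0=4395283$ we have
$$f(U_0)=-9N_0/20111,\qquad f'(U_0)=-N_0/13,\qquad f''(U_0)=-3088602 .$$
The number $N_0$ is prime to $f''(U_0)$ and has no prime factor $\le23$. It is less than $29^5$ and is neither a square nor a cube. So some prime $p>23$ divides it exactly once.

Put $b=3$ and $T_0=U_0/23$. By Weierstra\ss\ preparation in $\ZZ_p[[a-2,T-T_0]]$, the polynomial $\Phi$ is a unit times a monic quadratic polynomial in $T$. The discriminant $\Delta\in\ZZ_p[[a-2]]$ of this quadratic has constant term of valuation one. By separability it is non-zero mod $p$. So $\Delta$ is a unit times an Eisenstein polynomial of positive degree, and it has a simple zero in the open unit disc. This gives a fold over $\ol\QQ_p$, and hence over $\CC$.
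\end{proof}

\section{Euler characteristics and exponents of $W_P$}\label{sec:proofs}

We now put the pieces together. The positive statement is proved first for one well-chosen field and then transported to all others by Lemma~\ref{le:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part ii) follows from Lemma~\ref{le:star}, Proposition~\ref{prop:triangle}, Lemma~\ref{le:fold} and Proposition~\ref{prop:three}. Case (C) of part i) follows from Proposition~\ref{prop:C}. So assume (A) or (B).

There are finitely many walls modulo $\Gamma$. So we can choose a real quadratic field $K_0$ that contains none of the irrational values of $a/b$ excluded in Lemma~\ref{le:sep}. Then Proposition~\ref{prop:AB} applies to $K_0$. Hence $\{G=\partial G=0\}$ is disjoint from $\HH_P^2$ for all $K_0$-planes. The components of this set have dimension at least two, so by Lemma~\ref{le:key} they are unions of vertical leaves. For quadratic $P$ the form $G_P$ vanishes on no vertical leaf. So the set is disjoint from $\HH_P^2$ for every quadratic $P$.

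In particular $W$ is always reduced, and Proposition~\ref{prop:AB} applies to every field. By the discussion after \eqref{eq:tang}, $W$ is smooth, its components are Kobayashi curves, and
$$-\chi(W\cap X)=W\cdot\omega_1=\tfrac{k_2}2\chi(X)=\tfrac{n\nu}4\chi(X).$$
Moreover $C\cdot(W+\omega_2)=0$ for each component $C$ of $W$.

It remains to find the exponents. If $\nu=1$, then $G$ does not depend on $v$. Interchanging $P$ and $P^\perp$ shows that $C\cdot\omega_2=-\chi(C)$ as well, so $\lambda_2(C)=1$.

Let $\nu>1$. The form $\widetilde G_P$ vanishes along the boundary at least to the order $\iota^*B$. So it defines a section of a bundle of class $W+\omega_2+\frac12(\omega_1-\nu\omega_2)$. Suppose that this section vanishes identically on no component $C$ of $W$. Then $C\cdot(\omega_1-\nu\omega_2)\ge0$ for each $C$. By \eqref{eq:class} these numbers add up to $\frac12(k_2-\nu k_1)\chi(X)=0$. Hence $\lambda_2(C)=1/\nu$ for each $C$, and $\widetilde G_P$ has no zero on $W\cap X$.

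For $K_0$-planes the supposition holds by Lemma~\ref{le:sep}, since every component meets the boundary. So $\{G=\widetilde G=0\}$ misses the bidiscs of all $K_0$-planes. As before, Lemma~\ref{le:key} shows that it misses the bidiscs of all quadratic planes. Thus the supposition always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
The theta functions of order $N$ belong to the type $(N,N)$. For even $N$ we have $q=0$, and for odd $N$ we have $\delta=1$. Different discriminants give different surfaces $X_P$. For $N=4$ we are in case (A), with $X_P=X_D$, $n_0=10$ and $n_1=6$. For $N=3$ and $N\ge5$ none of (A), (B), (C) holds.
\end{proof}

\section{The set of exponents and open problems}\label{sec:exp}

All Hilbert modular surfaces for one field are commensurable. So a Kobayashi curve on one of them gives a Kobayashi curve with the same $\lambda_2$ on any other.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
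For every $\Lambda$ and every $K$ there is a $K$-plane. We apply Theorem~\ref{thm:main}. Type $(2,4)$ in case (A) with $\delta=0$ and $\ve=1$ has $\nu=9$. Type $(3,3)$ in case (B) with $\ve=1$ has $\nu=11$. Type $(4,4)$ in case (A) has $\nu=13$ and $\nu=19$.

For the second statement we use the following results of \cite{MT}. Let $\fb\subset\fo_D$ be an ideal of norm six. On the corresponding Hilbert modular surface $X_D(\fb)$ there is a form of weight $(1,3)$ with divisor $G_D(\fb)+2\,\mathrm{Red}$. Here $G_D(\fb)$ is a union of Teichm\"uller curves in the Gothic locus $\Omega G$, and $\mathrm{Red}$ is a union of modular curves. The exponent
$$\lambda_2(G_D(\fb))=\frac{\frac12\chi(X_D(\fb))+2\chi(\mathrm{Red})}{\frac32\chi(X_D(\fb))+2\chi(\mathrm{Red})}$$
is a weighted mean of the exponents of the components, and it tends to $3/13$ as $D\to\infty$. It equals $3/13$ only if $\chi(X_D(\fb))=-10\chi(\mathrm{Red})$.

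Our hypothesis excludes $\QQ(\sqrt5)$. So there are no elliptic points of order five, and $\chi(\mathrm{Red})$ is $5$-integral. There is also a prime $p>3$ that splits in $K$ and satisfies $p\equiv2\bmod5$. Let $D_0$ be the discriminant of $K$ and take $D=D_0p^{2j}$ with $j\ge1$. Then $\fo_D$ has an invertible ideal $\fb$ of norm six. By \cite[Theorem~2.12]{Ba},
$$\chi(X_D(\fb))=\chi(X_D)=2\zeta_K(-1)\,p^{3j}(1-p^{-2}),$$
which is a $5$-adic unit. So for each $j$ some component $C_j$ of $G_D(\fb)$ has $\lambda_2(C_j)\ne3/13$.

The locus $\Omega G$ is irreducible of dimension four and rank two. So its only proper affine invariant submanifolds are closed orbits. By \cite[Theorem~2.3]{EMM} every sequence of distinct Teichm\"uller curves in it equidistributes. The exponent $\lambda_2$ is the mean of the squared hyperbolic norm of $dz_2/dz_1$ along the Teichm\"uller disc (\cite[Section~1]{MZ}). This norm is a continuous function on $\Omega G$, bounded by one. So the exponents of all such sequences have a common limit, which must be $3/13$. Thus $\lambda_2(C_j)\to3/13$, and these exponents take infinitely many values.
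\end{proof}

Several questions remain. Our method does not address the irreducibility of the vanishing loci, which is also asked for in \cite{Mo}. It does not determine the finitely many possible exceptions in Theorem~\ref{thm:main}~ii) either. The form of case (C) has the same weight as the Gothic modular form, and we make no claim that its zeros are new curves.

\begin{problem}
Are the curves with exponents $1/9$, $1/11$, $1/13$ and $1/19$ commensurable to Teichm\"uller curves?
\end{problem}

\begin{problem}
Is the set of exponents infinite for every real quadratic field? Is it bounded away from zero?
\end{problem}

\end{document}
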